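# Tests and Free Algebras: Short Proofs for Fibrational Logical Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dagnino and Gavazzo's fibrational theory of operational logical relations has two main theorems: a fundamental lemma for a λ-calculus with generic effects, and the lifting of strong monads to differential relations. The second was obtained from a lax functor between 2-categories of fibrations and a series of coherence calculations. We show that the lifted monad sends a differential relation to the free algebra on it. This property is quick to check, and it yields the monad and strength laws at once. We also give a complete proof of the fundamental lemma in which one inductive step handles all term constructors. Both theorems are proved in their original generality.

## 1. Introduction

A logical relation is a family of relations defined by recursion on types, and its fundamental lemma says that every program respects it. *Differential* logical relations [DLGY19] are ternary: they relate two programs together with a distance between them. At function types, this distance is a map from an input and an input error to an output error. To accommodate effects, one must say how a monad acts on such relations, which Dal Lago and Gavazzo did by means of couplings [DLG22].

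Dagnino and Gavazzo [DG24] placed ordinary and differential logical relations in one framework. They proved a fundamental lemma for any logical fibration equipped with a strong monad. They then showed that a suitable strong monad on a bifibration induces a strong monad on its differential relations, the *differential extension*.

The second theorem has by far the longer proof. The construction of differential relations is first made into a lax functor, with two families of comparison cells and three coherence laws. Two further natural transformations are then needed to define the strength. Its axioms are reduced to five equations between these four families, left to the reader, and one axiom is derived in eleven steps. In this paper, we replace all of this by one universal property.

### 1.1. Contribution

**1.1.1. The fundamental lemma, uniformly.** Each clause of a logical relation describes the valid arrows into a type by means of *tests*, and each law of the operational semantics computes a test of a term from its subterms. The proof of the fundamental lemma (Theorem 3.3) thus needs a single inductive step and no lifted diagrams. It is still the classical induction on terms, with its cases merged.

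**1.1.2. Differential extensions, freely.** Our main contribution is a new proof of the lifting theorem (Theorem 4.2). We say what it means for a differential relation to carry an algebra structure, and show that the differential extension builds the free one (Proposition 4.5). The axioms of a strong monad then follow from uniqueness. We recover exactly the monad and strength of [DG24]. The lax functor is neither used nor reproved.

### 1.2. Related Work

The two statements and the definitions they involve come from [DG24], and no result of that paper is used in our proofs. The fibrational treatment of logical relations, including the argument for function types in Lemma 3.4, goes back to Hermida [Her93]. Reading the existence of a lifted arrow as a judgement follows Melliès and Zeilberger [MZ15].

Lifting a monad by taking images originates with Barr [Bar70], and was developed for strong monads by Goubault-Larrecq, Lasota and Nowak [GLN08]. Our tools are classical: monads in extension form [Man76, MU22] and Kock's maps that are homomorphic in one argument [Koc71]. Lemma 4.3(1) is a variant of a known fact; see [Swa22, §4] for monads over a fixed base. To our knowledge, Proposition 4.5 is new, and the lifting theorem has had no proof other than the original one.

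Recent categorical accounts of logical relations treat higher-order operational rule formats [GMTU24], call-by-push-value [AKS25], and mechanisation through displayed categories [SHN26]. Their settings differ from the one considered here.

## 2. The Calculus and Its Semantics

In this section, we fix the setting of [DG24]. Throughout, we suppress the isomorphisms that rebracket or permute finite products, and write $Z\times f$ for $\mathrm{id}_Z\times f$.

### 2.1. Strong Monads

A strong monad $(T,\eta,\mu,\mathrm{st})$ on a category with finite products has the following equivalent presentation [MU22, §4]. One gives objects $TX$, arrows $\eta_X:X\to TX$, and an arrow $f^\dagger:Z\times TX\to TY$ for each $f:Z\times X\to TY$, subject to

$$
\begin{array}{ll}
\text{(K1)}\ \ f^\dagger\circ(Z\times\eta)=f, &
\text{(K2)}\ \ (\eta\circ\pi_2)^\dagger=\pi_2,\\[2pt]
\text{(K3)}\ \ (f\circ(z\times X))^\dagger=f^\dagger\circ(z\times TX),\quad &
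\text{(K4)}\ \ (g^\dagger\circ(Z'\times f))^\dagger=g^\dagger\circ(Z'\times f^\dagger),
\end{array}
$$

for all $z:Z'\to Z$ and $g:Z'\times Y\to TY'$. In one direction, $f^\dagger=\mu\circ Tf\circ\mathrm{st}$. In the other, $Tf=(\eta\circ f)^\dagger$ and $\mu=\mathrm{id}^\dagger$, both with $Z=1$, and $\mathrm{st}=(\eta_{Z\times X})^\dagger$.

### 2.2. Operational Structures

Types, values and computations are given by

$$
\begin{aligned}
\sigma,\tau&::=\zeta\mid\mathbf 1\mid\sigma\times\tau\mid\sigma\to\tau\\
v,w&::=x\mid c\mid\langle\rangle\mid\langle v,w\rangle\mid\lambda x.t\\
t,s&::=\mathbf{return}\ v\mid vw\mid v.1\mid v.2\mid t\ \mathbf{to}\ x.s\mid\gamma
\end{aligned}
$$

with the usual typing rules of fine-grained call-by-value [LPT03]. Here $\zeta$ ranges over atomic types, each constant $c$ has an atomic type $\zeta_c$, and each effect symbol $\gamma$ has a type $\sigma_\gamma$.

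The vertices of the graph $\mathsf{Syn}$ are the environments $\Gamma$, the types $\sigma$, and a copy $\underline\sigma$ of each type. A value of type $\sigma$ in $\Gamma$ is an edge $\Gamma\to\sigma$, and a computation is an edge $\Gamma\to\underline\sigma$. A *diagram* is a morphism of graphs.

**Definition 2.1.** Let $T$ be a strong monad on a category $\mathcal B$ with finite products. An *operational structure* is a diagram $S:\mathsf{Syn}\to\mathcal B$ with $S\Gamma=\prod_{x:\sigma\in\Gamma}S\sigma$, together with arrows

$$
\begin{gathered}
\mathsf{ev}:S\underline\sigma\to TS\sigma,\qquad
\mathsf{app}:S(\sigma\to\tau)\times S\sigma\to S\underline\tau,\qquad
\mathsf{pr}_i:S(\sigma_1\times\sigma_2)\to S\sigma_i,\\
\iota:1\to S\mathbf 1,\qquad \mathbf c:1\to S\zeta_c,\qquad \boldsymbol\gamma:1\to TS\sigma_\gamma,
\end{gathered}
$$

satisfying $S\langle\rangle=\iota\circ{!}$ and

$$
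\begin{aligned}
Sx&=\pi_x\\
Sc&=\mathbf c\circ{!}\\
\mathsf{pr}_i\circ S\langle v_1,v_2\rangle&=Sv_i\\
\mathsf{app}\circ(S(\lambda x.t)\times\mathrm{id})&=St\\
\mathsf{ev}\circ S(\mathbf{return}\ v)&=\eta\circ Sv\\
\mathsf{ev}\circ S(vw)&=\mathsf{ev}\circ\mathsf{app}\circ\langle Sv,Sw\rangle\\
\mathsf{ev}\circ S(v.i)&=\eta\circ\mathsf{pr}_i\circ Sv\\
\mathsf{ev}\circ S(t\ \mathbf{to}\ x.s)&=(\mathsf{ev}\circ Ss)^\dagger\circ\langle\mathrm{id},\mathsf{ev}\circ St\rangle\\
\mathsf{ev}\circ S\gamma&=\boldsymbol\gamma\circ{!}
\end{aligned}
\tag{1}
$$

**Remark 2.2.** The law $Sx=\pi_x$ is not displayed in [DG24], but it holds in the examples there, where $S$ acts by substitution. The fundamental lemma needs it. Take the set-theoretic model with the identity monad, $S\zeta=\{0,1\}$, and no constants or effects. Interpret variables of type $\zeta$ by the constant map $1$, and compound terms by the remaining laws. Then $x:\zeta\vdash x:\zeta$ does not preserve the predicate $\{0\}$.

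## 3. The Fundamental Lemma, Uniformly

We now prove the first theorem, after recalling the necessary fibrational vocabulary [Jac99].

### 3.1. Preliminaries on Fibrations

Let $p:\mathcal E\to\mathcal B$ be a functor. An object or arrow of $\mathcal E$ lies *above* its image, and an arrow above an identity is *vertical*. An arrow $q$ is *cocartesian* if, whenever $pf=u\circ pq$ for an arrow $f$ with the same domain as $q$, there is a unique $g$ above $u$ with $f=g\circ q$. *Cartesian* arrows are defined dually.

The functor $p$ is a *fibration* if each $u:I\to pA$ has a chosen cartesian arrow $u^*A\to A$ above it. It is a *bifibration* if, moreover, each $u:pA\to I$ has a chosen cocartesian arrow out of $A$ above it.

A fibration *has finite products* if $\mathcal E$ and $\mathcal B$ have them and $p$ preserves them. Since isomorphisms lift along $p$, we may take the preservation to be strict. The fibres then have finite products $\top,\wedge$ preserved by reindexing, and there is a vertical isomorphism $C\times A\cong\pi_1^*C\wedge\pi_2^*A$.

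Such a fibration is *logical* if two further conditions hold. First, its fibres have exponentials $\supset$ preserved by reindexing. Second, reindexing along each projection $\pi_1$ has a right adjoint $\forall$ satisfying the Beck–Chevalley condition $u^*\forall\cong\forall(u\times\mathrm{id})^*$.

A *strong monad on $p$* is a pair of strong monads, $T$ on $\mathcal B$ and $\dot T$ on $\mathcal E$, such that $p\dot T=Tp$ and $p$ preserves the unit, multiplication and strength. We then say that $\dot T$ *lifts* $T$, and write $\eta,\mu,\mathrm{st},\dagger$ for the structure of both.

### 3.2. Logical Relations and Their Tests

Fix a logical fibration $p$, a strong monad $(T,\dot T)$ on it, and an operational structure $S$. For $u:pC\to pA$, write $u:C\rightsquigarrow A$, and call $u$ *valid*, if some arrow $C\to A$ lies above $u$. Because $p$ preserves the structure involved, we have:

**(V)** Identities, projections, the arrows $!$ and the units $\eta$ are valid. Valid arrows are closed under composition, pairing and $\dagger$.

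**Definition 3.1.** A *logical relation* assigns to each vertex $\xi$ of $\mathsf{Syn}$ an object $R\xi$ above $S\xi$, so that $R\Gamma=\prod_{x:\sigma\in\Gamma}R\sigma$ and

$$
\begin{aligned}
R\mathbf 1&=\top, & R(\sigma_1\times\sigma_2)&=\mathsf{pr}_1^*R\sigma_1\wedge\mathsf{pr}_2^*R\sigma_2,\\
R\underline\sigma&=\mathsf{ev}^*\dot TR\sigma, & R(\sigma\to\tau)&=\forall(\pi_2^*R\sigma\supset\mathsf{app}^*R\underline\tau).
\end{aligned}
$$

**Definition 3.2.** A logical relation is *stable* if $\mathbf c:1\rightsquigarrow R\zeta_c$ and $\boldsymbol\gamma:1\rightsquigarrow\dot TR\sigma_\gamma$ for all $c$ and $\gamma$.

**Theorem 3.3 (Fundamental Lemma).** *Every stable logical relation extends to a diagram $R:\mathsf{Syn}\to\mathcal E$ with $p\circ R=S$.*

The logical structure of $p$ enters the proof only through the following lemma.

**Lemma 3.4.** *An arrow $u:pC\to S\xi$ is valid from $C$ to $R\xi$ if and only if it passes the tests for $\xi$:*

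| $\xi$ | tests |
|---|---|
| $\mathbf 1$ | none |
| $\sigma_1\times\sigma_2$ | $\mathsf{pr}_i\circ u:C\rightsquigarrow R\sigma_i$ for $i=1,2$ |
| $\sigma\to\tau$ | $\mathsf{app}\circ(u\times\mathrm{id}):C\times R\sigma\rightsquigarrow R\underline\tau$ |
| $\underline\sigma$ | $\mathsf{ev}\circ u:C\rightsquigarrow\dot TR\sigma$ |

*Proof.* We have $u:C\rightsquigarrow A$ exactly when there is a vertical arrow $C\to u^*A$. Reindexing preserves $\top$ and $\wedge$, and $u^*o^*\cong(o\circ u)^*$ for any arrow $o$. This gives all rows but the third.

For that row, put $e=\mathsf{app}\circ(u\times\mathrm{id})$. Reindexing commutes with $\forall$ and $\supset$, so

$$u^*R(\sigma\to\tau)\cong\forall(\pi_2^*R\sigma\supset e^*R\underline\tau).$$

By the two adjunctions, vertical arrows from $C$ to this object correspond to vertical arrows $C\times R\sigma\cong\pi_1^*C\wedge\pi_2^*R\sigma\to e^*R\underline\tau$. ∎

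*Proof of Theorem 3.3.* Since $\mathsf{Syn}$ is only a graph, it suffices to show that $Sm:R\Gamma\rightsquigarrow R\xi$ for each term $m:\Gamma\to\xi$. Lemma 3.4 with $u=\mathrm{id}$ shows that $\mathsf{pr}_i$, $\mathsf{app}$ and $\mathsf{ev}$ are valid. So are $\mathbf c$ and $\boldsymbol\gamma$, by stability.

We proceed by induction on $m$. The value $\langle\rangle$ has no test to pass. Any other term has its own line in (1), whose left-hand side is either $Sm$ itself or the arrow appearing in the tests for $Sm$. The right-hand side is built by the operations of (V) from the arrows just listed and the images of the immediate subterms of $m$. It is therefore valid, and by Lemma 3.4 so is $Sm$. ∎

## 4. Differential Extensions, Freely

This section is devoted to the lifting theorem and is independent of Section 3.2. We fix a bifibration $p:\mathcal E\to\mathcal B$ with finite products and a strong monad $(T,\dot T)$ on it.

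### 4.1. Differential Relations

**Definition 4.1.** An object of $\mathsf{Diff}(p)$ is a triple $X=(I,V,A)$, where $I$ (the points) and $V$ (the distances) are objects of $\mathcal B$, and $A$ lies above $I\times V\times I$. An arrow $f$ from $X$ to $Y=(J,W,B)$ consists of

$$
f_0:I\to J,\qquad f_1:I\times V\to W,\qquad f_2:A\to B,
$$

with $f_2$ above $\nabla f=\langle f_0\pi_1,\ f_1\pi_{12},\ f_0\pi_3\rangle$, where $\pi_{12}=\langle\pi_1,\pi_2\rangle$. Identities are $(\mathrm{id},\pi_2,\mathrm{id})$. Writing $Df=\langle f_0\pi_1,f_1\rangle$, composition is

$$g\circ f=(g_0\circ f_0,\ g_1\circ Df,\ g_2\circ f_2).$$

The functor $\mathsf{Diff}(p)\to\mathcal B$ taking first components is the *fibration of differential relations*, and a lifting of $T$ along it is a *differential extension* of $T$.

Products are componentwise, since an arrow into a product splits in each component. For $Z=(K,U,C)$, we have $Z\times X=(K\times I,\ U\times V,\ C\times A)$, where $C\times A$ is tacitly transported along a permutation of factors. Thus an arrow $f:Z\times X\to Y$ consists of

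$$
f_0:K\times I\to J,\qquad f_1:(K\times U)\times(I\times V)\to W,\qquad f_2:C\times A\to B,
$$

with $f_2$ above

$$\nabla f=\langle f_0(\pi_1\times\pi_1),\ f_1(\pi_{12}\times\pi_{12}),\ f_0(\pi_3\times\pi_3)\rangle.$$

We keep these names for the components of $X$, $Y$ and $Z$.

### 4.2. Lifting Strong Monads

Given $X$, consider the arrow

$$
\kappa=\langle T\pi_1,T\pi_{12},T\pi_3\rangle:T(I\times V\times I)\to TI\times T(I\times V)\times TI,
$$

and let $q_X:\dot TA\to\hat A$ be the chosen cocartesian arrow above it. Put

$$
\hat TX=(TI,\ T(I\times V),\ \hat A),\qquad \hat\eta_X=(\eta_I,\ \eta_{I\times V},\ q_X\circ\eta_A).
$$

Naturality of $\eta$ gives $\kappa\circ\eta=\nabla\hat\eta_X$, so $\hat\eta_X$ is an arrow $X\to\hat TX$.

**Theorem 4.2.** *Suppose that $\dot T$ and the functors $C\times-$ on $\mathcal E$ preserve cocartesian arrows. Then $\hat T$ is a strong monad on $\mathsf{Diff}(p)$ lifting $T$, with unit $\hat\eta$ and*

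$$
\begin{aligned}
\hat Tf&=(Tf_0,\ T(Df)\circ\pi_2,\ \bar f), &\quad \bar f\circ q_X&=q_Y\circ\dot Tf_2,\\
\hat\mu_X&=(\mu,\ \mu\circ T\pi_2\circ\pi_2,\ \bar\mu), & \bar\mu\circ q_{\hat TX}\circ\dot Tq_X&=q_X\circ\mu,\\
\widehat{\mathrm{st}}_{Z,X}&=(\mathrm{st},\ \mathrm{st}\circ(\mathrm{id}\times\pi_2),\ \bar s), & \bar s\circ(C\times q_X)&=q_{Z\times X}\circ\mathrm{st}.
\end{aligned}
\tag{2}
$$

The equations on the right determine the third components, since these are precomposed with cocartesian arrows. The hypotheses are those of [DG24, §4.2], and (2) is the structure defined there, with its comparison cells composed out. We assume the hypotheses from now on.

The proof uses Eilenberg–Moore algebras. Given algebras $(M,a)$ and $(N,b)$ for a strong monad $T$, call $h:Z\times M\to N$ *linear* if

$$
h\circ(Z\times a)=b\circ Th\circ\mathrm{st}.
$$

Homomorphisms are the case $Z=1$. We need two elementary facts.

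- **(L1)** The projection $\pi_2$ is linear. If $h$ and $k$ are linear and $z$ is arbitrary, then $h\circ(z\times M)$ and $k\circ(Z'\times h)$ are linear. A tuple of linear arrows is linear into the product algebra.
- **(L2)** For any algebra $(N,b)$, each $f:Z\times X\to N$ has exactly one linear extension $f^\dagger:Z\times TX\to N$ with $f^\dagger\circ(Z\times\eta)=f$, namely $b\circ Tf\circ\mathrm{st}$.

Fact (L1) follows from the naturality, unit and associativity laws of $\mathrm{st}$. In (L2), the given arrow is a linear extension because $\mathrm{st}$ is compatible with $\mu$ and $\eta$. It is the only one because a linear $h$ satisfies

$$h=h\circ(Z\times\mu)\circ(Z\times T\eta)=b\circ T(h\circ(Z\times\eta))\circ\mathrm{st}.$$

Note also that $p$ preserves algebras, linearity and $\dagger$.

We first show that algebras can be pushed forward.

**Lemma 4.3.** *Let $(M,a)$ be a $\dot T$-algebra and $q:M\to M'$ a cocartesian arrow. Suppose that $pq$ is a homomorphism from $(pM,pa)$ to a $T$-algebra $(pM',e)$.*

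1. *There is a $\dot T$-algebra structure $a'$ on $M'$, above $e$, that makes $q$ a homomorphism.*
2. *An arrow $g:C\times M'\to N$ into a $\dot T$-algebra $(N,b)$ is linear whenever $pg$ and $g\circ(C\times q)$ are.*

*Proof.* The arrow $q\circ a$ lies above $e\circ T(pq)$, and $\dot Tq$ is cocartesian. Hence there is a unique $a'$ above $e$ with $a'\circ\dot Tq=q\circ a$. It remains to check

$$
a'\circ\eta=\mathrm{id},\qquad a'\circ\mu=a'\circ\dot Ta',\qquad g\circ(C\times a')=b\circ\dot Tg\circ\mathrm{st}.
$$

All three equations hold after applying $p$. So it suffices to check them after precomposing with the cocartesian arrows $q$, $\dot T\dot Tq$ and $C\times\dot Tq$, respectively. By naturality, they then become the two algebra laws of $a$ followed by $q$, and the linearity of $g\circ(C\times q)$. ∎

**Definition 4.4.** An *algebraic relation* is an object $Y=(J,W,B)$ of $\mathsf{Diff}(p)$ with $T$-algebra structures on $J$ and $W$, and a $\dot T$-algebra structure on $B$ above the product algebra $J\times W\times J$.

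For algebraic relations $Y$ and $Y'$, an arrow $h:Z\times Y\to Y'$ is *linear* if $h_0$ and $h_2$ are linear and $h_1=h'\circ(\mathrm{id}\times\pi_2)$ for some linear $h':(K\times U)\times W\to W'$.

In other words, $h_1$ ignores the point of $Y$ and is linear in the distance. The closure properties of (L1) are inherited componentwise:

**(L3)** In $\mathsf{Diff}(p)$, the projection $\pi_2$ is linear, and so are $h\circ(z\times Y)$ and $k\circ(Z'\times h)$ whenever $h$ and $k$ are.

For the middle components, the witnesses are $\pi_2$, $h'\circ(Dz\times W)$ and $k'\circ(\mathrm{id}\times h')$, respectively.

The arrow $\kappa$ is a homomorphism from a free algebra to a product of free algebras. By Lemma 4.3(1), $\hat TX$ is therefore an algebraic relation and $q_X$ is a homomorphism. We now show that $\hat TX$ is free on $X$.

**Proposition 4.5.** *For every algebraic relation $Y$ and every $f:Z\times X\to Y$, there is exactly one linear $h:Z\times\hat TX\to Y$ with $h\circ(Z\times\hat\eta)=f$. It is given by*

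$$
h_0=f_0^\dagger,\qquad h'=f_1^\dagger,\qquad h_2\circ(C\times q_X)=f_2^\dagger.
\tag{3}
$$

*Proof.* Let $h$ be linear. The components of $h\circ(Z\times\hat\eta)$ are obtained by precomposing the linear arrows $h_0$, $h'$ and $h_2\circ(C\times q_X)$ with $\mathrm{id}\times\eta$. By (L2), the equation $h\circ(Z\times\hat\eta)=f$ is thus equivalent to (3).

The first two equations of (3) define $h_0$ and $h_1$, and require $h_2$ to lie above

$$
u=\langle f_0^\dagger(\pi_1\times\pi_1),\ f_1^\dagger(\pi_{12}\times\pi_2),\ f_0^\dagger(\pi_3\times\pi_3)\rangle.
$$

By (L1), both $u$ and $u\circ(\mathrm{id}\times\kappa)$ are linear. Since $\kappa\circ\eta=\langle\eta\pi_1,\eta\pi_{12},\eta\pi_3\rangle$, we have

$$u\circ(\mathrm{id}\times\kappa)\circ(\mathrm{id}\times\eta)=\nabla f=pf_2.$$

Hence (L2) gives $u\circ(\mathrm{id}\times\kappa)=(pf_2)^\dagger=p(f_2^\dagger)$.

As $C\times q_X$ is cocartesian above $\mathrm{id}\times\kappa$, exactly one $h_2$ above $u$ satisfies the third equation of (3). It is linear by Lemma 4.3(2). ∎

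*Proof of Theorem 4.2.* For $f:Z\times X\to\hat TY$, let $f^\dagger$ be the linear extension given by Proposition 4.5. Then (K1) holds by definition. In each of (K2)–(K4), the right-hand side is linear by (L3). Its composite with $\mathrm{id}\times\hat\eta$ is the arrow being extended on the left-hand side, by (K1). The two sides are therefore equal by uniqueness, and $\hat T$ is a strong monad. It lifts $T$ because $(\hat\eta)_0=\eta$ and $(f^\dagger)_0=f_0^\dagger$.

Finally, we read off (2) by applying (3) to the arrows that define $\hat Tf$, $\hat\mu_X$ and $\widehat{\mathrm{st}}_{Z,X}$. Recall that each $q$ is a homomorphism, and let $a'$ be the algebra structure of $\hat A$.

| arrow | its components | their linear extensions |
|---|---|---|
| $\hat\eta_Y\circ f$ | $\eta f_0,\ \ \eta\,Df,\ \ q_Y\eta f_2$ | $Tf_0,\ \ T(Df),\ \ q_Y\circ\dot Tf_2$ |
| $\mathrm{id}_{\hat TX}$ | $\mathrm{id},\ \ \pi_2,\ \ \mathrm{id}$ | $\mu,\ \ \mu\circ T\pi_2,\ \ a'$ |
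| $\hat\eta_{Z\times X}$ | $\eta,\ \ \eta,\ \ q_{Z\times X}\eta$ | $\mathrm{st},\ \ \mathrm{st},\ \ q_{Z\times X}\circ\mathrm{st}$ |

Together with $a'\circ\dot Tq_X=q_X\circ\mu$, this gives (2). ∎

**Remark 4.6.** Deleting the parameter $Z$ throughout proves the version of the theorem for monads without a strength, which needs no products in $\mathcal E$. Proposition 4.5 then says that $\hat T$ is left adjoint to the forgetful functor from algebraic relations and linear arrows.

**Example 4.7 (Differential Barr extension).** Let $\mathcal B$ have finite products and weak pullbacks, and let $p$ be its bifibration of weak subobjects. An object above $I$ is a class $[\alpha]$ of arrows into $I$, taken up to mutual factorisation. An arrow $[\alpha]\to[\beta]$ is an arrow $u$ such that $u\circ\alpha$ factors through $\beta$, and it is cocartesian when $[\beta]=[u\circ\alpha]$. Products are given by $[\alpha\times\beta]$.

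Any strong monad $T$ on $\mathcal B$ lifts by $\dot T[\alpha]=[T\alpha]$. Indeed, $\eta$, $\mu$ and $\mathrm{st}$ lift by naturality, and their laws hold because $p$ is faithful. Functoriality of $T$ and $\times$ gives the hypotheses of Theorem 4.2, so $T$ has a strong differential extension.

In $\mathbf{Set}$, $\hat A$ is the set of triples $(T\pi_1(\varphi),T\pi_{12}(\varphi),T\pi_3(\varphi))$ with $\varphi\in TA$, the projections being restricted to $A$. This is the coupling-based extension of [DLG22].

## 5. Conclusion and Future Work

Each main theorem of [DG24] follows from a description of certain arrows. Arrows into a logical relation are recognised by tests, and linear arrows out of a differential extension are determined on generators. The second description replaces the coherence calculations of the original proof, and characterises the coupling-based extension by a universal property.

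Our proof needs $\dot T$ to preserve cocartesian arrows only in Lemma 4.3. It would be interesting to know when free algebraic relations exist without this hypothesis, since the same uniqueness argument would then produce further strong monads on differential relations.
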